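\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\biboptions{square}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\real}{\mathds{R}}
\newcommand{\Ee}{\mathds{E}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\Dd}{\mathds{D}}
\newcommand{\I}{\mathds{1}}
\newcommand{\Ff}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{A strong Borel--Cantelli lemma for the small-time behaviour\\ of Markov and L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

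\begin{abstract}
We prove a strong Borel--Cantelli lemma for small times which needs no independence or mixing. For an arbitrary adapted process and almost every time, the locally averaged number of scales on which an event occurs equals its conditional expectation given the past, up to an error of iterated logarithm size. It follows that the Khintchine-, Chung- and Strassen-type laws of every c\`adl\`ag Markov process are decided by integral tests, for all starting points outside a set of zero potential. For L\'evy-type processes whose symbol is merely measurable and satisfies the sector condition, we also find a necessary and sufficient test, in terms of the symbol, for upper functions of index larger than $1/2$.
\end{abstract}

\begin{keyword}
Borel--Cantelli lemma\sep law of the iterated logarithm\sep integral test\sep small-time asymptotics\sep Markov process\sep L\'evy-type process\sep symbol.

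\MSC[2020] 60F15 \sep 60G17 \sep 60J25 \sep 60J76 \sep 60F17
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{intro}

Let $(X_t)_{t\geq 0}$ be a Markov process in a metric space $(E,\varrho)$, and set
$$
    X_t^* := \sup_{u\leq t}\varrho(X_u,X_0),\qquad
    D_t := \sup_{u,u'\leq t}\varrho(X_u,X_{u'}),
$$
so that $X_t^*\leq D_t\leq 2X_t^*$. A law of the iterated logarithm (LIL) for these quantities has two halves. One follows from a first moment estimate. The other rests on the second Borel--Cantelli lemma, and this is where independent increments, or uniform estimates replacing them, are normally assumed. We show that no such assumption is needed if one discards a negligible set of starting points. For every Markov process, every norming function $v$ which oscillates slowly, and almost all $x$, we have $\Pp^x$-almost surely
\begin{gather}
\label{e-upper}
    \varlimsup_{t\to 0}\frac{D_t}{v(x,t)}
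    = \inf\Big\{c>0 : \int_{0+}\Pp^x\big(D_t>c\,v(x,t)\big)\,\frac{dt}{t}<\infty\Big\},\\
\label{e-lower}
    \varliminf_{t\to 0}\frac{D_t}{v(x,t)}
    = \sup\Big\{c>0 : \int_{0+}\Pp^x\big(D_t<c\,v(x,t)\big)\,\frac{dt}{t}<\infty\Big\},
\end{gather}
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Both formulae come from a strong Borel--Cantelli lemma, Theorem~\ref{t-main}, which does not even use the Markov property. For a L\'evy-type process whose symbol $p(x,\xi)$ satisfies the sector condition, and a function $f$ of index larger than $1/2$, we prove in the same sense that
\begin{equation}\label{e-symbol}
    \varlimsup_{t\to 0}\frac{X_t^*}{f(t)} = 0 \quad\text{or}\quad =\infty
    \qquad\text{according as}\qquad
    \int_{0+}\,\sup_{|\xi|\leq 1/f(t)}|p(X_t,\xi)|\,dt<\infty \quad\text{or}\quad =\infty.
\end{equation}
Neither continuity nor ellipticity of $x\mapsto p(x,\xi)$ is required.

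\paragraph{Markov processes}
Throughout, $(E,\varrho)$ is complete and separable, and $X$ is the coordinate process on the space of c\`adl\`ag paths $[0,\infty)\to E$, with natural filtration $(\Ff_t)$ and shifts $\theta_s$. A \emph{Markov process} is a measurable family of laws $(\Pp^x)_{x\in E}$ such that $\Pp^x(X_0=x)=1$ and $\Ee^x[Z\circ\theta_s\mid\Ff_s]=\Ee^{X_s}Z$ for all bounded measurable $Z$.

\begin{definition}\label{d-aa}
A Borel set $N\subset E$ has \emph{zero potential} if $\int_0^\infty\Pp^y(X_s\in N)\,ds=0$ for all $y\in E$. A statement holds for \emph{almost all} $x$ if it holds outside a set of zero potential.
\end{definition}

If $E=\real^d$ and the process has a strictly positive transition density, sets of zero potential are Lebesgue null. The whole space never has zero potential. Therefore a statement on the increments of a L\'evy process which holds for almost all $x$ holds for all $x$.

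\paragraph{L\'evy-type processes}
A Markov process in $\real^d$ is of \emph{L\'evy type} if there is a measurable, locally bounded function
$$
    p(x,\xi) = -i\,l(x)\cdot\xi+\tfrac12\,\xi\cdot\Sigma(x)\xi
    +\int_{y\neq 0}\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,\I_{\{|y|\leq 1\}}\big)\,\nu(x,dy),
$$
the \emph{symbol}, where $(l(x),\Sigma(x),\nu(x,\cdot))$ is a L\'evy triplet for each $x$, such that
\begin{equation}\label{e-mart}
    e^{i\xi\cdot X_t}+\int_0^t e^{i\xi\cdot X_u}\,p(X_u,\xi)\,du
\end{equation}
is a local martingale for $(\Ff_{t+})$, for all $\xi$ and under every $\Pp^x$. This covers all conservative Feller processes whose generator has $C_c^\infty(\real^d)$ in its domain, see \cite{Sch98,BSW}. It also covers Markovian solutions of L\'evy-driven stochastic differential equations with locally bounded measurable coefficients.

\paragraph{Earlier results}
For L\'evy processes, Khintchine \cite{Kh39} described the upper functions $v$ through the convergence of $\int_{0+}\Pp(|X_t|>cv(t))\,dt/t$. Tests in terms of the L\'evy measure are due, among others, to Bertoin, Doney and Maller \cite{BDM} and Savov \cite{Sa09}, and laws of Chung's type to Dupuis \cite{Du74} and Aurzada, D\"oring and Savov \cite{ADS}. For sums of independent variables, Kesten \cite{Ke70} and Kuelbs \cite{Ku81} characterized cluster sets by series of probabilities, and Berkes and Cs\'aki \cite{BC} showed that weak limit theorems have almost sure versions. All of these results use independence.

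The study of small-time behaviour through the symbol was begun by Schilling \cite{Sch98}. Knopova and Schilling \cite{KS}, whose paper is our starting point, proved a Chung-type LIL for one-dimensional Feller processes with locally comparable symbols. They also gave a sufficient condition for upper functions. They obtained a converse only for L\'evy processes, since the second Borel--Cantelli lemma was not available. K\"uhn \cite{Kuehn} found a converse for L\'evy-type processes under additional hypotheses on the symbol. Her convergence test contains a supremum over a ball around the starting point and her divergence test an infimum, so the two do not match in general. For Markov processes on metric spaces, LILs have been derived from heat kernel bounds by Kim, Kumagai and Wang \cite{KKW}, and from locally uniform bounds on exit times, jumps and Dirichlet heat kernels by Cho, Kim and Lee \cite{CKL1,CKL2}. Borel--Cantelli criteria based on mixing can be found in \cite{DMR}.

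The mechanism used here is different. At almost every time, the recent past of a path, viewed on all scales, is a faithful sample of its immediate future. This is a real-variable fact. It is related to the Marcinkiewicz integral and the comparison of area integrals over different cones \cite{Stein}, and to the subgaussian estimates behind the LIL in analysis \cite{BM,Nic}.

\section{A strong Borel--Cantelli lemma for small times}\label{s-bc}

Let $(\Omega,\Ff,(\Ff_s)_{s\geq0},\Pp)$ be any filtered probability space. We consider a function $\Phi$ with the following property:
\begin{equation}\tag{\bfseries A1}\label{A1}
\begin{gathered}
    \Phi:\Omega\times[0,\infty)\times(0,1]\to[0,1]\ \text{ is jointly measurable, and}\\
    \text{for some } T\geq 1 \text{ each } \Phi(s,t) \text{ is } \Ff_{s+Tt}\text{-measurable.}
\end{gathered}
\end{equation}
One should think of $\Phi(s,t)$ as the indicator of an event which begins at time $s$ and lives on the scale $t$. Put $\Phi(s,t)=0$ for $s<0$. For a compact interval $I\subset\real$ of length $|I|>0$ and $0<\delta\leq 1$ define
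\begin{equation}\label{e-N}
    \Phi_I(s,t):=\frac1{|I|}\int_I\Phi(s+ht,t)\,dh,\qquad
    N_I(s,\delta):=\int_\delta^1\Phi_I(s,t)\,\frac{dt}t,\qquad
    Q_I(s,\delta):=\Ee\big[N_I(s,\delta)\mid\Ff_s\big].
\end{equation}
Since $N_I$ is monotone and Lipschitz in $\log\delta$, we may choose a version of $Q_I$ with the same properties. Write
$$
    L(q):=\sqrt{q\log\log(q+16)},\qquad q\geq 0.
$$
The following theorem is our main result.

\begin{theorem}\label{t-main}
Assume \eqref{A1} and let $I,J$ be compact intervals of positive length. There is a constant $C_0=C_0(I,J,T)$ with the following property. For Lebesgue almost every $s\geq0$ there is a finite random variable $K$ such that, almost surely,
\begin{equation}\label{e-main}
    \big|N_I(s,\delta)-Q_J(s,\delta)\big|\leq K+C_0\,L\big(Q_J(s,\delta)\big)\qquad\text{for all }\delta\in(0,1].
\end{equation}
In particular, $N_I(s,0+)$ and $Q_J(s,0+)$ are both finite or both infinite, and in the second case $N_I(s,\delta)/Q_J(s,\delta)\to1$ as $\delta\to0$.
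\end{theorem}

The error term has the order familiar from independent events. The intervals may be arbitrarily short, but the next example shows that some averaging is needed, and that the conditioning cannot be dropped.

\begin{example}\label{x-need}
Let $W$ be a Brownian motion, $r_0=1$ and $r_n=e^{-n}r_{n-1}$. Choose $a_n$ with $\Pp(W_{r_n}>a_n)=(n+1)^{-2}$, and let $\Phi(s,t)$ be the indicator of $\{W_{s+r_n}-W_s>a_n\}$ for $r_n<t\leq r_{n-1}$. For every $s$ the integral $\int_0^1\Phi(s,t)\,dt/t$ is finite almost surely. Its conditional expectation given $\Ff_s$ is $\sum_n n(n+1)^{-2}=\infty$.

Next, let $\zeta\geq0$ be a finite $\Ff_0$-measurable variable with $\Ee\zeta=\infty$, and $\Phi(s,t)=\I_{\{t>e^{-\zeta}\}}$. Then $N_{[0,1]}(s,0+)=\zeta$ is finite, but its unconditional mean is infinite.
\end{example}

The proof of Theorem~\ref{t-main} rests on a deterministic inequality.

\begin{lemma}\label{l-det}
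Let $\Phi:\real\times(0,1]\to[0,1]$ be measurable, and let $I,J\subset[-R,R]$ be intervals of length at least $\ell>0$. For $0<\eta\leq1$ set
$$
    W_\eta^{I,J}(s):=\sup_{0<\delta\leq1}\big(N_I(s,\delta)-(1+\eta)N_J(s,\delta)\big)\geq 0.
$$
Then for every $a\in\real$
\begin{equation}\label{e-det}
    \int_a^{a+1}\exp\Big(\frac{\ell\,\eta}{36R}\,W_\eta^{I,J}(s)\Big)\,ds\leq 2(2R+1).
\end{equation}
\end{lemma}

\begin{proof}
Only the values $\Phi(s,\cdot)$ with $a-R\leq s\leq a+R+1$ enter \eqref{e-det}. We may therefore assume that $\Phi$ has period $2R+1$ in $s$, and integrate over the circle $\mathds T$ of this length. Put $\lambda=\ell\eta/(36R)$ and
$$
    Z:=N_I-(1+\eta)N_J,\qquad Z^*(s,\delta):=\sup_{\delta\leq\delta'\leq1}Z(s,\delta'),\qquad w:=e^{\lambda(2Z-Z^*)}.
$$

First we show that $w(\cdot,\delta)$ is almost constant on the scale $\delta$. As $0\leq\Phi\leq1$, the functions $\Phi_I(\cdot,t)$ and $\Phi_J(\cdot,t)$ are Lipschitz with constant $1/(\ell t)$. Hence $Z(\cdot,\delta)$ and $Z^*(\cdot,\delta)$ are Lipschitz with constant $3/(\ell\delta)$, and
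\begin{equation}\label{e-harnack}
    w(s,\delta)\leq e^{18R\lambda/\ell}\,w(s',\delta)=e^{\eta/2}\,w(s',\delta)\leq(1+\eta)\,w(s',\delta)
    \qquad\text{if }|s-s'|\leq2R\delta.
\end{equation}
Translation invariance of Lebesgue measure and \eqref{e-harnack} give, for every $t$,
\begin{equation}\label{e-transport}
\begin{aligned}
    \int_{\mathds T}w(s,t)\,\Phi_I(s,t)\,ds
    &=\int_{\mathds T}\Phi(u,t)\,\frac1{|I|}\int_Iw(u-ht,t)\,dh\,du\\
    &\leq(1+\eta)\int_{\mathds T}\Phi(u,t)\,\frac1{|J|}\int_Jw(u-ht,t)\,dh\,du
    =(1+\eta)\int_{\mathds T}w(s,t)\,\Phi_J(s,t)\,ds.
\end{aligned}
\end{equation}

Now consider $B:=w+e^{\lambda Z^*}$, a function of Az\'ema--Yor type \cite{AY}. Fix $s$, and let a dot denote the derivative with respect to $\log(1/\delta)$. In this variable $Z$ and $Z^*$ are Lipschitz, and almost everywhere
$$
    \dot B=2\lambda w\dot Z+\lambda\big(e^{\lambda Z^*}-w\big)\dot Z^*.
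$$
The last term vanishes, because $w=e^{\lambda Z^*}$ where $Z=Z^*$, and $Z^*$ is locally constant where $Z<Z^*$. Since $B(s,1)=2$, we obtain
$$
    B(s,\delta)=2+2\lambda\int_\delta^1w(s,t)\big(\Phi_I(s,t)-(1+\eta)\Phi_J(s,t)\big)\,\frac{dt}t.
$$
Integrating over $\mathds T$ and using \eqref{e-transport} yields
$$
    \int_{\mathds T}e^{\lambda Z^*(s,\delta)}\,ds\leq\int_{\mathds T}B(s,\delta)\,ds\leq2(2R+1).
$$
Monotone convergence as $\delta\to0$ gives \eqref{e-det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $P:=[-T-1,-T]$. By \eqref{A1}, $\Phi(s+ht,t)$ is $\Ff_s$-measurable for $h\in P$. By Fubini's theorem, $N_P(s,\delta)$ is therefore almost surely equal to an $\Ff_s$-measurable variable. We compare both $N_I$ and $Q_J$ with $N_P$.

For $j\geq1$ let $\eta_j=2^{-j}$, and let $W_j(s)$ be the largest of the four quantities $W_{\eta_j}^{I,P}(s)$, $W_{\eta_j}^{P,I}(s)$, $W_{\eta_j}^{J,P}(s)$, $W_{\eta_j}^{P,J}(s)$. Apply Lemma~\ref{l-det} for each $\omega$. For some $c=c(I,J,T)>0$, the integral of
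$$
    \Xi(s):=\sum_{j\geq1}j^{-2}e^{c\eta_jW_j(s)}
$$
over any unit interval is bounded by a deterministic constant. Thus $\Ee\,\Xi(s)<\infty$ for almost every $s$. Fix such an $s$ and put $\Theta:=\max\{\Xi(s),\Ee[\Xi(s)\mid\Ff_s]\}$. By Jensen's inequality, both $W_j(s)$ and $\Ee[W_j(s)\mid\Ff_s]$ are at most
$$
    w_j:=c^{-1}2^j\log(j^2\Theta).
$$
We omit the arguments $(s,\delta)$. By the definition of $W_j$,
$$
    N_I\leq(1+\eta_j)N_P+w_j,\qquad N_P\leq(1+\eta_j)N_I+w_j.
$$
We also have $N_J\leq(1+\eta_j)N_P+W_j$ and $N_P\leq(1+\eta_j)N_J+W_j$. Conditioning on $\Ff_s$ does not change $N_P$, so that
$$
    Q_J\leq(1+\eta_j)N_P+w_j,\qquad N_P\leq(1+\eta_j)Q_J+w_j.
$$
This holds almost surely for all rational $\delta$, and by continuity for all $\delta$. Eliminating $N_P$ we get
\begin{equation}\label{e-j}
    |N_I-Q_J|\leq3\cdot2^{-j}Q_J+3c^{-1}2^j\log(j^2\Theta),\qquad j\geq1.
\end{equation}
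If $Q_J$ is large, choose $j$ with $2^{j}\leq(Q_J/\log\log Q_J)^{1/2}<2^{j+1}$. Once $Q_J$ exceeds a threshold depending only on $\Theta$, we have $\log(j^2\Theta)\leq3\log\log Q_J$, and the right-hand side of \eqref{e-j} is at most $(6+9/c)L(Q_J)$. Below this threshold we use \eqref{e-j} with $j=1$. This proves \eqref{e-main}.
\end{proof}

For a Markov process, statements about almost every time turn into statements about almost every starting point.

\begin{lemma}\label{l-transfer}
Let $X$ be a Markov process and $\Gamma$ a measurable set of paths. Suppose that for every $y\in E$ we have $\Pp^y(\theta_s^{-1}\Gamma)=1$ for almost every $s$. Then $\Pp^x(\Gamma)=1$ for almost all $x$.
\end{lemma}

\begin{proof}
Let $N=\{x:\Pp^x(\Gamma)<1\}$. Since $\Ee^y[\Pp^{X_s}(\Gamma)]=1$, we have $\Pp^y(X_s\in N)=0$ for almost every $s$.
\end{proof}

In applications the averaging in \eqref{e-N} is absorbed by enlarging the events slightly. By a \emph{family} we mean sets of paths $A=(A(t))_{0<t\leq1}$ such that $(\omega,t)\mapsto\I_{A(t)}(\omega)$ is measurable. We put
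$$
    N_A(\delta):=\int_\delta^1\I_{A(t)}\,\frac{dt}t,\qquad
    Q_A^x(\delta):=\int_\delta^1\Pp^x\big(A(t)\big)\,\frac{dt}t.
$$
Write $A\prec B$ if there is some $\epsilon>0$ such that one of the following two conditions holds:
\begin{align}
    \label{e-fwd} \omega\in A(t)&\implies\theta_h\omega\in B(t)&&\text{for all }t\text{ and }0<h<\epsilon t;\\
    \label{e-bwd} \theta_h\omega\in A(t)&\implies\omega\in B(t)&&\text{for all }t\text{ and }0<h<\epsilon t.
\end{align}

\begin{corollary}\label{c-markov}
Let $X$ be a Markov process. Let $A\prec B\prec C$ be families such that $B(t)\in\Ff_{Tt}$ for some $T\geq 1$ and all $t$. Then there is a constant $C_0$ such that for almost all $x$, $\Pp^x$-almost surely, there is some $K<\infty$ with
\begin{equation}\label{e-markov}
    N_C\geq Q_A^x-C_0L(Q_A^x)-K
    \qquad\text{and}\qquad
    N_A\leq Q_C^x+C_0L(Q_C^x)+K
\end{equation}
on $(0,1]$. In particular, if $Q_A^x(0+)=\infty$, then $C(t)$ occurs for arbitrarily small $t$.
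\end{corollary}

\begin{proof}
We work under $\Pp^y$ and set $\Phi(s,t):=\I_{B(t)}\circ\theta_s$. Take $I=[0,\epsilon]$ if $A\prec B$ holds in the form \eqref{e-fwd}, and $I=[-\epsilon,0]$ otherwise. Take $J=[-\epsilon,0]$ if $B\prec C$ holds in the form \eqref{e-fwd}, and $J=[0,\epsilon]$ otherwise. Then for $s>0$
$$
    N_A(\delta)\circ\theta_s\leq N_I(s,\delta)+\log^+(\epsilon/s),\qquad
    N_J(s,\delta)\leq N_C(\delta)\circ\theta_s,
$$
where the logarithm accounts for the scales with $\epsilon t>s$. By the Markov property,
$$
    Q_A^{X_s}(\delta)\leq Q_I(s,\delta)+\log^+(\epsilon/s),\qquad
    Q_J(s,\delta)\leq Q_C^{X_s}(\delta).
$$
Now apply Theorem~\ref{t-main} to the pairs $(J,I)$ and $(I,J)$. The function $q\mapsto q-C_0L(q)$ is bounded below, and for large $q$ it is increasing and Lipschitz. Hence, for almost every $s$, the path $\theta_s\omega$ almost surely satisfies \eqref{e-markov} with $x$ equal to its initial value. Lemma~\ref{l-transfer} finishes the proof.
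\end{proof}

\section{On upper and lower functions}\label{s-tests}

In this section $X$ is an arbitrary Markov process. The norming function $v:E\times(0,\infty)\to(0,\infty)$ is measurable and oscillates slowly:
\begin{equation}\tag{\bfseries A2}\label{A2}
\begin{gathered}
    \text{for all }c>0\text{ and }\gamma>1\text{ there is some }\epsilon\in(0,1)\text{ such that}\\
    \gamma^{-1}\leq\frac{v(y,t')}{v(x,t)}\leq\gamma
    \quad\text{whenever}\quad t\leq\epsilon,\ \ |t'-t|\leq\epsilon t,\ \ \varrho(x,y)\leq c\,v(x,t).
\end{gathered}
\end{equation}
This holds for every regularly varying function of $t$ alone. It also holds for the norming functions $v(x,t)=(t\ell(t))^{1/\alpha(x)}$ used in \cite{KS}, if $\ell$ is slowly varying and $\alpha$ is H\"older continuous with values in a compact subset of $(0,\infty)$.

\begin{theorem}\label{t-tests}
Let $X$ be a Markov process and assume \eqref{A2}.
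\begin{enumerate}
\item[\upshape a)] For almost all $x$, the formulae \eqref{e-upper} and \eqref{e-lower} hold $\Pp^x$-almost surely.
\item[\upshape b)] If $\lim_{\epsilon\to0}\varlimsup_{t\to0}v(x,\epsilon t)/v(x,t)=0$ for all $x$, the same is true of \eqref{e-upper} with $X_t^*$ in place of $D_t$ on both sides.
\end{enumerate}
\end{theorem}

Since $X_t^*\leq D_t\leq2X_t^*$, part a) determines $\varliminf_{t\to0}X_t^*/v(x,t)$ within a factor of two. In particular it gives a necessary and sufficient condition for this limit to be positive and finite, that is, for a Chung-type LIL.

\begin{example}\label{x-chung}
Let $v(x,t)=(t/\log|\log t|)^{1/\alpha(x)}$ for small $t$, with $\alpha$ as above. Suppose that for $x$ in some set $E_0$ and each $c>0$
$$
    \log\Pp^x\big(D_t<c\,v(x,t)\big)=-\big(\lambda(x)c^{-\alpha(x)}+o(1)\big)\log|\log t|,\qquad t\to0.
$$
Then $\varliminf_{t\to0}D_t/v(x,t)=\lambda(x)^{1/\alpha(x)}$ for almost all $x\in E_0$. No uniformity in $x$ is needed, and no separate zero--one law.
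\end{example}

\begin{example}\label{x-exc}
The exceptional set cannot be removed, even for continuous symbols. Let $a\geq0$ be continuous on $(0,\infty)$, equal to $1/(x\log^2x)$ on $(0,1/4]$, and zero outside $(0,1/2)$. Let $X$ move to the right with unit speed, and let it jump from $x$ to $x\pm\sqrt{|x|}$, each at rate $a(x)/2$. Its symbol $-i\xi+a(x)(1-\cos(\sqrt{|x|}\,\xi))$ is continuous.

Under $\Pp^0$ the first jump time $\zeta$ is positive, and on $(0,1/4]$ it has a density comparable to $a$. Thus $D_t/t^{3/4}\to0$. On the other hand $D_t\geq\sqrt\zeta$ for $t\geq\zeta$, so that for every $c>0$
$$
    \int_0^1\Pp^0\big(D_t>ct^{3/4}\big)\,\frac{dt}t
    \geq\tfrac13\,\Ee^0\log^+\frac1\zeta-\tfrac43\log^+c=\infty.
$$
Hence \eqref{e-upper} fails at $x=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t-tests}]
We abbreviate $v:=v(X_0,t)$. All families below are taken to be empty for $t>\epsilon$. All parameters are rational, so that Corollary~\ref{c-markov} is used only countably often.

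\emph{Formula \eqref{e-upper}.} Let $c>0$, $\gamma>1$, take $\epsilon$ from \eqref{A2}, and set
$$
    A(t)=\{D_t>cv\},\qquad
    B(t)=\{D_{(1+\epsilon/2)t}>c\gamma^{-1}v\},\qquad
    C(t)=\{D_{(1+\epsilon)t}>c\gamma^{-2}v\}.
$$
If $D_{t_n}>c\gamma\,v(x,t_n)$ for a sequence $t_n\to0$, then $A(t)$ occurs for all $t\in[t_n,(1+\epsilon)t_n]$ and large $n$, and so $N_A(0+)=\infty$. Therefore $Q_A^x(0+)<\infty$ implies $\varlimsup D_t/v\leq c\gamma$ almost surely. This gives `$\leq$' in \eqref{e-upper} for every $x$.

For the converse, let $\theta_h\omega\in A(t)$ with $h<\epsilon t/2$. If $\varrho(X_0,X_h)>cv$, then $\omega\in B(t)$. Otherwise $v(X_h,t)\geq v/\gamma$ by \eqref{A2}, and $D_{t+h}>c\,v(X_h,t)$ shows again that $\omega\in B(t)$. Hence $A\prec B$, and $B\prec C$ in the same way. By Corollary~\ref{c-markov}, for almost all $x$ with $Q_A^x(0+)=\infty$ the event $C(t)$ occurs for arbitrarily small $t$. Then $\varlimsup D_t/v\geq c\gamma^{-3}$, and we let $\gamma\to1$.

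\emph{Formula \eqref{e-lower}.} Take $\epsilon$ from \eqref{A2} for the pair $(c\gamma,\gamma)$, and set
$$
    A(t)=\{D_t<cv\},\qquad
    B(t)=\{D_{(1-\epsilon/2)t}<c\gamma v\},\qquad
    C(t)=\{D_{(1-\epsilon)t}<c\gamma^2v\}.
$$
If $D_{t_n}<c\gamma^{-1}v(x,t_n)$, then $A(t)$ occurs on $[(1-\epsilon)t_n,t_n]$. So $Q_A^x(0+)<\infty$ implies $\varliminf D_t/v\geq c/\gamma$.

Conversely, for $\omega\in A(t)$ and $h<\epsilon t/2$ we have $\varrho(X_0,X_h)<cv$, whence
$$
    D_{(1-\epsilon/2)t}\circ\theta_h\leq D_t<c\gamma\,v(X_h,t).
$$
Thus $A\prec B$, and likewise $B\prec C$. For almost all $x$, $Q_A^x(0+)=\infty$ therefore implies $\varliminf D_t/v\leq c\gamma^3$.

\emph{Part b).} The inequality `$\leq$' is proved as before. For `$\geq$' let $x$ satisfy a). If the right-hand side of \eqref{e-upper} is infinite, then $\varlimsup X_t^*/v=\infty$ and there is nothing to prove. So assume that $\int_{0+}\Pp^x(D_t>Mv)\,dt/t<\infty$ for some $M$.

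Let $c$ be such that $\int_{0+}\Pp^x(X_t^*>cv)\,dt/t=\infty$. Choose $\beta>0$ and $\gamma>1$ with $\beta\gamma\leq1$ such that
$$
    c_1:=(c-\beta)/\gamma\qquad\text{and}\qquad c_2:=(c_1-\beta\gamma)/\gamma
$$
are positive. Choose $\epsilon$ so small that \eqref{A2} holds for the pair $(1,\gamma)$ and $Mv(x,2\epsilon t)\leq\beta v(x,t)$ for small $t$. Then $\int_{0+}\Pp^x(D_{2\epsilon t}>\beta v)\,dt/t<\infty$. Set
$$
    A(t)=\{X_t^*>cv,\ D_{2\epsilon t}\leq\beta v\},\qquad
    B(t)=\{X_t^*>c_1v,\ D_{\epsilon t}\leq\beta\gamma v\},\qquad
    C(t)=\{X_t^*>c_2v\},
$$
so that $Q_A^x(0+)=\infty$. On $A(t)$ there is a time $u\in(2\epsilon t,t]$ with $\varrho(X_u,X_0)>cv$. For $h<\epsilon t$ we get $\varrho(X_u,X_h)>(c-\beta)v\geq c_1v(X_h,t)$ and $D_{\epsilon t}\circ\theta_h\leq\beta\gamma\,v(X_h,t)$. Hence $A\prec B$, and similarly $B\prec C$. Corollary~\ref{c-markov} gives $\varlimsup X_t^*/v\geq c_2$, and $c_2\to c$ as $\beta\to0$, $\gamma\to1$.
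\end{proof}

The same method yields functional laws. Part b) of the next theorem uses the quantitative form of Corollary~\ref{c-markov}. Let $E=\real^d$, and let $\Dd$ be the space of c\`adl\`ag functions $y:[0,\infty)\to\real^d$ with $y(0)=0$, equipped with the Skorokhod topology. Define the rescaled paths
$$
    Y_t(u):=\frac{X_{tu}-X_0}{v(X_0,t)},\qquad u\geq0.
$$

\begin{theorem}\label{t-functional}
Let $X$ be a Markov process in $\real^d$ and assume \eqref{A2}. For almost all $x$ the following holds.
\begin{enumerate}
\item[\upshape a)] $\Pp^x$-almost surely, the set of limit points of $Y_t$ as $t\to0$ is
$$
    \mathcal K(x):=\Big\{g\in\Dd:\int_{0+}\Pp^x(Y_t\in O)\,\frac{dt}t=\infty\ \text{ for every open }O\ni g\Big\}.
$$
\item[\upshape b)] If $|\log\delta|^{-1}\int_\delta^1\Pp^x(Y_t\in\cdot\,)\,dt/t$ converges weakly to a probability measure $\mu$ as $\delta\to0$, then so does $|\log\delta|^{-1}\int_\delta^1\I_{\{Y_t\in\,\cdot\,\}}\,dt/t$, $\Pp^x$-almost surely. In particular this holds if $Y_t$ converges in law.
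\end{enumerate}
\end{theorem}

\begin{proof}
We use the metric of \cite[Section 3.5]{EK}. In it, two paths which agree on $[0,T]$ have distance at most $e^{-T}$. Call $b\,(y(h+\lambda\,\cdot)-y(h))$ an \emph{$n$-perturbation} of $y$ if $h\geq0$ and $h,|\lambda-1|,|b-1|\leq1/n$, where $n\geq2$. The map $(h,\lambda,b,y)\mapsto b\,(y(h+\lambda\,\cdot)-y(h))$ is continuous at each point $(0,1,1,g)$, since $g$ is right continuous at $0$.

For an open set $O\subset\Dd$, let $O_n$ be the interior of the set of all $y$ such that $\sup_{u\leq1/n}|y(u)|\leq1$ and every $n$-perturbation of $y$ has distance greater than $1/n$ from $\Dd\setminus O$. Then $O_n\uparrow O$. The operation $O\mapsto O_n$ is monotone, so $U_n:=(O_n)_n\uparrow O$ as well.

Fix $n$, and $T\geq 1$ with $e^{1-T}\leq1/n$. By \eqref{A2} there is some $\epsilon\in(0,1/n]$ with the following property. If $t\leq\epsilon$, $h<\epsilon t$ and $\sup_{u\leq1/n}|Y_t(u)|\leq1$, then $Y_t\circ\theta_h$ is an $n$-perturbation of $Y_t$ with $\lambda=1$. For $t\leq\epsilon$ set
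$$
    A(t)=\{Y_t\in U_n\},\qquad B(t)=\{Y_t(\cdot\wedge T)\in O_n\},\qquad C(t)=\{Y_t\in O\},
$$
and let these sets be empty for $t>\epsilon$. Stopping at $T$ moves a path by at most $1/n$, so $A\prec B$. On $B(t)$ the path $Y_t\circ\theta_h$ agrees on $[0,T-1]$ with an $n$-perturbation of $Y_t(\cdot\wedge T)$, so $B\prec C$.

Let $\mathcal O$ be a countable base of $\Dd$ which is closed under finite unions. By Corollary~\ref{c-markov}, for almost all $x$ we have almost surely, for all $O\in\mathcal O$ and all $n$,
\begin{equation}\label{e-open}
    \int_\delta^1\I_{\{Y_t\in O\}}\,\frac{dt}t\geq(1-o(1))\int_\delta^1\Pp^x(Y_t\in U_n)\,\frac{dt}t-\mathrm{const},\qquad\delta\to0.
\end{equation}

a) If $g\in\mathcal K(x)$ and $g\in O\in\mathcal O$, then $g\in U_n$ for some $n$. By \eqref{e-open}, $Y_t\in O$ for arbitrarily small $t$. Hence $g$ is a limit point.

If $g\notin\mathcal K(x)$, then $g$ lies in some $O\in\mathcal O$ for which $\int_0^1\I_{\{Y_t\in O\}}\,dt/t$ has finite mean. Almost surely all these countably many integrals are finite. If we had $Y_{t_j}\to g$ with $t_j\to0$, then $Y_{t_j}\in O_n$ for some $n$ and all large $j$. By \eqref{A2} this would give $Y_t\in O$ on $[t_j,(1+\epsilon)t_j]$ for some $\epsilon>0$, and the integral would be infinite.

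b) By \eqref{e-open} and the portmanteau theorem, the lower limit of $|\log\delta|^{-1}\int_\delta^1\I_{\{Y_t\in O\}}\,dt/t$ is at least $\sup_n\mu(U_n)=\mu(O)$. This extends from $\mathcal O$ to all open sets, which are increasing unions of sets in $\mathcal O$. The portmanteau theorem now gives the claim.
\end{proof}

\section{Upper functions via the symbol}\label{s-symbol}

Now let $X$ be a L\'evy-type process. We assume the sector condition, and that $f$ has index larger than $1/2$:
\begin{gather}
\tag{\bfseries A3}\label{A3}
    |\Im p(x,\xi)|\leq c_0\Re p(x,\xi)\quad\text{for some }c_0<\infty\text{ and all }x,\xi\in\real^d;\\
\tag{\bfseries A4}\label{A4}
    f:(0,\infty)\to(0,\infty)\text{ is continuous, and }f(t)/t^\kappa\text{ is nondecreasing for some }\kappa>\tfrac12.
\end{gather}
Some restriction like \eqref{A4} is needed for a zero--infinity law. For $f(t)=\sqrt t$, the upper limit can be positive and finite even for pure jump L\'evy processes \cite{BDM}. Put
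$$
    p^*(x,R):=\sup_{|\xi|\leq R}|p(x,\xi)|,\qquad
    \Lambda:=\int_0^1p^*\big(X_t,\tfrac1{f(t)}\big)\,dt,\qquad
    \Lambda_0(x):=\int_0^1p^*\big(x,\tfrac1{f(t)}\big)\,dt.
$$
Since $p$ is locally bounded, these integrals can diverge only at $t=0$.

\begin{theorem}\label{t-symbol}
Let $X$ be a L\'evy-type process and assume \eqref{A3} and \eqref{A4}.
\begin{enumerate}
\item[\upshape a)] For every $x$ we have $\lim_{t\to0}X_t^*/f(t)=0$, $\Pp^x$-almost surely on $\{\Lambda<\infty\}$.
\item[\upshape b)] For almost all $x$ we have $\varlimsup_{t\to0}X_t^*/f(t)=\infty$, $\Pp^x$-almost surely on $\{\Lambda=\infty\}$.
\end{enumerate}
\end{theorem}

For a Feller process the event $\{\Lambda<\infty\}$ is trivial by Blumenthal's zero--one law. It can often be decided from the symbol frozen at the starting point.

\begin{corollary}\label{c-frozen}
Under the assumptions of Theorem~\ref{t-symbol}, the following holds for almost all $x$.
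\begin{enumerate}
\item[\upshape a)] If $\Lambda_0(x)=\infty$, then $\varlimsup_{t\to0}X_t^*/f(t)=\infty$, $\Pp^x$-almost surely.
\item[\upshape b)] If $\int_{0+}\Lambda_0(X_u)\,du<\infty$, $\Pp^x$-almost surely, then $\lim_{t\to0}X_t^*/f(t)=0$, $\Pp^x$-almost surely. In particular this holds if $\Lambda_0$ is bounded near $x$.
\end{enumerate}
\end{corollary}

\begin{example}\label{x-power}
Let $\Sigma\equiv0$ and $f(t)=t^\kappa$ with $\kappa>1/2$. Under \eqref{A3}, $p^*(x,R)$ is comparable to $\int(1\wedge R^2|y|^2)\,\nu(x,dy)$, as follows from \eqref{e-average} below. Therefore $\Lambda_0(x)$ is comparable to
$$
    \int\big(1\wedge|y|^{1/\kappa}\big)\,\nu(x,dy).
$$
At almost all points where this moment is infinite, $\varlimsup X_t^*/t^\kappa=\infty$. At almost all points near which it is bounded, the limit is zero. For L\'evy processes this is the criterion of \cite{BDM}, see also \cite{Kuehn}. Here the dependence of $\nu(x,dy)$ on $x$ need only be measurable.
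\end{example}

We need Pruitt-type estimates between stopping times. They are versions of the maximal inequalities in \cite{Sch98,BSW}, with the symbol evaluated along the path.

Recall that $\sqrt{|p(x,\cdot)|}$ and $\sqrt{\Re p(x,\cdot)}$ are subadditive. Thus $p^*(x,kR)\leq k^2p^*(x,R)$ for integers $k\geq1$. Moreover, averaging $\Re p(x,\xi)\leq2\Re p(x,\xi')+2\Re p(x,\xi-\xi')$ over $|\xi'|\leq R/2$, for $|\xi|\leq R/2$, shows that under \eqref{A3}
\begin{equation}\label{e-average}
    p^*(x,R)\leq C\,R^{-d}\int_{|\xi|\leq R}\Re p(x,\xi)\,d\xi.
\end{equation}
In this section $C$ denotes constants which depend only on $d$, $c_0$ and $\kappa$.

\begin{lemma}\label{l-pruitt}
Assume \eqref{A3}. Let $\sigma\leq\tau$ be bounded stopping times and $r>0$. Put $S:=\sup_{\sigma\leq u\leq\tau}|X_u-X_\sigma|$ and $\tau':=\tau\wedge\inf\{u>\sigma:|X_u-X_\sigma|>r\}$. Then for every $x$
\begin{gather}
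\label{e-p1}
    \Pp^x(S>r)\leq C\,\Ee^x\int_\sigma^\tau p^*\big(X_u,\tfrac1r\big)\,du,\\
\label{e-p2}
    \Ee^x\int_\sigma^{\tau'}p^*\big(X_u,\tfrac1r\big)\,du\leq C\,\Ee^x\Big[1\wedge\frac{S^2}{r^2}\Big].
\end{gather}
\end{lemma}

\begin{proof}
By monotone convergence we may stop $\sigma$ and $\tau$ at the exit time of a large ball. Up to that time \eqref{e-mart} is a martingale, and optional stopping gives
\begin{equation}\label{e-dynkin}
    \Ee^x\big[1-\cos\xi\cdot(X_{\tau'}-X_\sigma)\big]
    =\Ee^x\int_\sigma^{\tau'}\Re\big(e^{i\xi\cdot(X_u-X_\sigma)}p(X_u,\xi)\big)\,du.
\end{equation}
On $\{S>r\}$ we have $|X_{\tau'}-X_\sigma|\geq r$. For $|z|\geq r$, the mean of $1-\cos\xi\cdot z$ over $|\xi|\leq1/r$ is bounded below by a positive constant. Averaging \eqref{e-dynkin} over this ball proves \eqref{e-p1}.

Choose $b\in(0,1]$ with $\cos b-c_0b\geq1/2$. For $|\xi|\leq b/r$ and $u<\tau'$, the integrand on the right of \eqref{e-dynkin} is at least $\frac12\Re p(X_u,\xi)$. The left-hand side is at most $2\Ee^x[1\wedge S^2/r^2]$. Average over $|\xi|\leq b/r$, and use \eqref{e-average} together with $p^*(\cdot,1/r)\leq Cp^*(\cdot,b/r)$, to get \eqref{e-p2}.
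\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-symbol}]
a) Let $\tau:=1\wedge\inf\{t>0:\int_0^tp^*(X_u,1/f(u))\,du\geq1\}$. The integral up to $\tau$ is at most $1$, and $\tau>0$ on $\{\Lambda<\infty\}$. Define $s_k$ by $f(s_k)=2^{-k}$. For an integer $m\geq1$, \eqref{e-p1} gives
$$
    \sum_k\Pp^x\Big(\sup_{s_{k+1}\leq u\leq s_k}|X_{u\wedge\tau}-X_{s_{k+1}\wedge\tau}|>\frac{2^{-k}}m\Big)
    \leq Cm^2\,\Ee^x\int_0^\tau p^*\big(X_u,\tfrac1{f(u)}\big)\,du\leq Cm^2.
$$
By the first Borel--Cantelli lemma, almost surely on $\{\Lambda<\infty\}$ we have $X_t^*\leq\sum_{j\geq k}2^{-j}/m\leq4f(t)/m$ for $t\in[s_{k+1},s_k]$ and large $k$. Let $m\to\infty$.

b) Fix a starting point $y$. By Lemma~\ref{l-transfer} and Fubini's theorem it suffices to show that $\Pp^y$-almost surely, for almost every $s$,
\begin{equation}\label{e-goal}
    \varlimsup_{t\to0}\frac{D(s,s+t)}{f(t)}<\infty\quad\implies\quad\Lambda\circ\theta_s<\infty.
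\end{equation}
Here $D(a,b)$ is the diameter of $\{X_u:a^+\leq u\leq b\}$.

\emph{Step 1: two-sided control.} For $M\in\{1,2,4,\dots\}$ consider the random sets
\begin{align*}
    F_M&:=\{s\geq0:D(s,s+t)\leq Mf(t)\text{ for all rational }t\in(0,1/M]\},\\
    G_M&:=\{s\geq0:D(s-t,s+t)\leq Mf(3t)\text{ for all rational }t\in(0,1/M]\}.
\end{align*}
If $s$ is a density point of $F_M$, then for small $t$ there is some $a\in F_M\cap[s-2t,s-t]$. For rational $t$ this gives $D(s-t,s+t)\leq D(a,a+3t)\leq Mf(3t)$. So almost every $s$ satisfying the hypothesis of \eqref{e-goal} belongs to some $G_M$. We fix $M$ and an integer $H$, and prove that $\Lambda\circ\theta_s<\infty$ for almost every $s\in G_M\cap[0,H)$.

\emph{Step 2: a partition by stopping times.} Let $2^n\geq M$, and call the multiples of $2^{-n}$ grid points. Put $\sigma_0=0$. If $\sigma_i<H$, let $\sigma_{i+1}$ be the first grid point $u>\sigma_i$ such that
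$$
    D(\sigma_i,u)\leq Mf\big(3(u-\sigma_i)\big)\qquad\text{or}\qquad u=\sigma_i+1/M.
$$
If $\sigma_i\geq H$, put $\sigma_{i+1}=\sigma_i$. Write $\ell_i=\sigma_{i+1}-\sigma_i$, so that $\sum_i\ell_i\leq H+1$. We claim that
\begin{equation}\label{e-short}
    s\in G_M,\quad\sigma_i\leq s\quad\implies\quad\sigma_{i+1}\leq s+2^{-n}.
\end{equation}
Indeed, let $u$ be the first grid point strictly after $s$, and $t=u-\sigma_i$. If $t\geq1/M$, then $\sigma_{i+1}\leq u$ by construction. Otherwise $[\sigma_i,u]\subset[s-t,s+t]$ gives $D(\sigma_i,u)\leq Mf(3t)$, and again $\sigma_{i+1}\leq u$.

\emph{Step 3: a first moment bound.} For $k\geq0$ let $t_k=2^{-k}$ and $r_k=f(t_k)$, and define
$$
    \tau_{i,k}:=\sigma_{i+1}\wedge\inf\{u>\sigma_i:|X_u-X_{\sigma_i}|>r_k\},\qquad
    \Gamma_{i,k}:=\int_{\sigma_i}^{\tau_{i,k}}p^*\big(X_u,\tfrac1{r_k}\big)\,du.
$$
If $0<\ell_i<1/M$, then $D(\sigma_i,\sigma_{i+1})\leq Mf(3\ell_i)$. By \eqref{A4},
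$$
    \sum_kt_k\Big(1\wedge\frac{D(\sigma_i,\sigma_{i+1})^2}{r_k^2}\Big)
    \leq\sum_{t_k\leq3\ell_i}t_k+M^2\sum_{t_k>3\ell_i}t_k\Big(\frac{3\ell_i}{t_k}\Big)^{2\kappa}
    \leq CM^2\ell_i.
$$
If $\ell_i=1/M$, the left-hand side is at most $2=2M\ell_i$. Hence \eqref{e-p2} yields
$$
    \Ee^y\sum_{i,k}t_k\Gamma_{i,k}\leq CM^2(H+1),
$$
uniformly in $n$. Set $Z_n(s):=\sum_{i,k}\Gamma_{i,k}\I_{\{|\sigma_i-s|\leq2t_k\}}$. Then $\int Z_n(s)\,ds\leq4\sum_{i,k}t_k\Gamma_{i,k}$. By Fatou's lemma, almost surely
\begin{equation}\label{e-fatou}
    \varliminf_{n\to\infty}Z_n(s)<\infty\qquad\text{for almost every }s.
\end{equation}

\emph{Step 4: conclusion.} Let $s\in G_M\cap[0,H)$ be a density point of $G_M$ which satisfies \eqref{e-fatou}. Choose $\epsilon>0$ with $M(3\epsilon)^\kappa\leq1$, so that $Mf(3\epsilon t)\leq f(t)$ for all $t$. There is some $k_0\geq 1$ such that for $k\geq k_0$ we have $\epsilon t_k<1/M$ and $s+3t_k<H$, and every subinterval of $[s,s+3t_k]$ of length $\epsilon t_k/2$ meets $G_M$.

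Let $k\geq k_0$ and $2^{-n}\leq\epsilon t_k/2$, and suppose that $[\sigma_i,\sigma_{i+1})$ meets $[s+t_k,s+2t_k]$. By \eqref{e-short} we have $s<\sigma_i\leq s+2t_k$. Applying \eqref{e-short} to a point of $G_M\cap[\sigma_i,\sigma_i+\epsilon t_k/2]$ gives $\ell_i\leq\epsilon t_k<1/M$. Therefore $D(\sigma_i,\sigma_{i+1})\leq Mf(3\epsilon t_k)\leq r_k$, and so $\tau_{i,k}=\sigma_{i+1}$. As $f$ is increasing, it follows that
$$
    \int_{t_k}^{2t_k}p^*\big(X_{s+t},\tfrac1{f(t)}\big)\,dt
    \leq\int_{s+t_k}^{s+2t_k}p^*\big(X_u,\tfrac1{r_k}\big)\,du
    \leq\sum_i\Gamma_{i,k}\I_{\{|\sigma_i-s|\leq2t_k\}}.
$$
Sum over $k_0\leq k\leq k_1$, and let first $n\to\infty$ and then $k_1\to\infty$. By \eqref{e-fatou} we get $\Lambda\circ\theta_s<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-frozen}]
Fix a path and put $g(u,t):=p^*(X_u,1/f(t))$, which is nonincreasing in $t$.

a) Let $F:=\{s\in[0,M]:\Lambda\circ\theta_s\leq M\}$. Then
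$$
    \int_0^\infty\!\!\int_0^1g(u,t)\,\I_F(u-t)\,dt\,du=\int_F\Lambda\circ\theta_s\,ds\leq M^2.
$$
For almost every $u\in F$ the inner integral is finite, and $|F\cap[u-t,u]|\geq t/2$ for all $t$ up to some $t_0\in(0,1]$. By monotonicity,
$$
    \int_0^{t_0}g(u,t)\,dt\leq2\int_0^{t_0}g(u,t)\,\I_F(u-t)\,dt<\infty.
$$
Hence, for almost every $s$, $\Lambda\circ\theta_s<\infty$ implies $\Lambda_0(X_s)<\infty$. Now use Lemma~\ref{l-transfer} and Theorem~\ref{t-symbol}~b).

b) If $0<b-a\leq1$ and $\int_a^b\Lambda_0(X_u)\,du<\infty$, then
$$
    \int_a^b\!\!\int_0^{b-s}g(s+t,t)\,dt\,ds\leq\int_a^b\Lambda_0(X_u)\,du<\infty,
$$
so $\Lambda\circ\theta_s<\infty$ for almost every $s\in(a,b)$. The intervals of this kind with rational endpoints cover all but countably many of the points $s$ with $\int_{0+}\Lambda_0(X_{s+u})\,du<\infty$. Now use Lemma~\ref{l-transfer} and Theorem~\ref{t-symbol}~a).
\end{proof}

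\section{On the rate of escape}\label{s-escape}

The third quantity studied in \cite{KS} is $\varliminf_{t\to0}\varrho(X_t,x)/w(t)$. A close return to the starting point need not survive a shift of time by $\epsilon t$, so Corollary~\ref{c-markov} does not apply, and we have no test for general Markov processes. For symmetric processes, time reversal can take the place of translation invariance.

Let $X$ be a conservative Hunt process which is symmetric with respect to a measure $m$ that is finite on balls. We assume that the mean sojourn times $G(x,t,r):=\int_0^t\Pp^x(\varrho(X_u,x)\leq r)\,du$ satisfy
\begin{equation}\tag{\bfseries A5}\label{A5}
    G(x,t,2r)\leq C\,G(y,t,r)\qquad\text{for some }C\text{ and all }x,y\in E,\ \ t,r\in(0,1].
\end{equation}
By a covering argument this holds for all L\'evy processes in $\real^d$. Tests of the following kind are known for L\'evy processes \cite{Kho} and under two-sided heat kernel estimates \cite{SW}. Here a heat kernel need not exist.

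\begin{proposition}\label{p-escape}
Assume \eqref{A5}. Let $w>0$ be nondecreasing with $w(0+)=0$ and $w(2t)\leq b\,w(t)$, and set
$$
    c^*(x):=\sup\Big\{c>0:\int_{0+}\frac{\Pp^x\big(\varrho(X_t,x)\leq cw(t)\big)}{G(x,t,w(t))}\,dt<\infty\Big\}.
$$
Then for $m$-almost every $x$, $\Pp^x$-almost surely,
$$
    \frac{c^*(x)}{2b}\leq\varliminf_{t\to0}\frac{\varrho(X_t,x)}{w(t)}\leq3b^2c^*(x).
$$
\end{proposition}

\begin{proof}
The strong Markov property gives $G(y,2t,r)\leq G(y,t,r)+\sup_zG(z,t,2r)$. Put $V(t):=G(x_0,t,w(t))$ for a fixed point $x_0$. By \eqref{A5}, for each $c>0$ the quantities $G(y,t',cw(t''))$ with $y\in E$ and $t',t''\in[t/4,4t]$ are uniformly comparable to $V(t)$ for small $t$. Let $t_k=2^{-k}$.

\emph{Lower bound.} Let $c<c^*(x)$, and let $q_k$ be the $\Pp^x$-probability that $\varrho(X_t,x)\leq cw(t_k)/2$ for some $t\in[t_k,2t_k]$. By the strong Markov property,
$$
    q_k\,\inf_yG\big(y,t_k,cw(t_k)/2\big)\leq\int_{t_k}^{3t_k}\Pp^x\big(\varrho(X_t,x)\leq cw(t)\big)\,dt.
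$$
Thus $\sum_kq_k<\infty$, and $\varrho(X_t,x)>cw(t)/(2b)$ for all small $t$.

\emph{Upper bound.} Fix $c>0$ and a small $\delta>0$. Let $K$ be a compact set of points $z$ such that
\begin{equation}\label{e-K}
    \Pp^z\big(\varrho(X_t,z)\geq3b^2cw(t)\text{ for all }0<t<\delta\big)\geq\delta.
\end{equation}
For $y\in E$ and $2t_k<\delta$, let $H_k$ be the event that $X_t\in K$ and $\varrho(X_t,y)\leq cw(2t_k)$ for some $t\in[t_k,2t_k]$. Let $\sigma_k$ be the first such time.

If $j\leq k-2$ and $t\in[t_j,2t_j]$, then $t-\sigma_k\geq t_j/2$, and $3b^2cw(t_j/2)\geq3cw(2t_j)$. So \eqref{e-K}, applied at time $\sigma_k$, shows that with probability at least $\delta\,\Pp^y(H_k)$ the event $H_k$ occurs and no $H_j$ with $j\leq k-2$ does. For a given path this happens for at most two values of $k$. Hence $\sum_k\Pp^y(H_k)\leq2/\delta$. Using the strong Markov property at $\sigma_k$ once more, we see that
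$$
    \Ee^y\int_0^{\delta/2}\I_{\{X_t\in K,\ \varrho(X_t,y)\leq cw(t)\}}\,\frac{dt}{V(t)}
$$
is bounded uniformly in $y$. It vanishes for $y$ outside a ball. Integrating with respect to $m(dy)$ and using symmetry, we obtain
$$
    \int_K\int_0^{\delta/2}\Pp^x\big(\varrho(X_t,x)\leq cw(t)\big)\,\frac{dt}{V(t)}\,m(dx)<\infty.
$$
Therefore $c^*\geq c$ holds $m$-almost everywhere on $K$. By inner regularity the same is true on the whole set defined by \eqref{e-K}. If the lower limit exceeds $3b^2c$ with positive $\Pp^x$-probability, then $x$ satisfies \eqref{e-K} for all small $\delta$. Letting $c$ and $\delta$ run through the rationals completes the proof.
\end{proof}

\begin{remark}
For a symmetric $\alpha$-stable process and $w(t)=t^{1/\alpha}$, scaling gives $c^*=0$, and so $\varliminf_{t\to0}|X_t-x|/t^{1/\alpha}=0$. Thus a positive lower bound for $t\Re p(x,1/w(t))$, the criterion proposed in Section~4 of the preprint version of \cite{KS}, does not by itself make the lower limit positive.
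\end{remark}

\end{document}
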